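\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\an}{\mathrm{An}^G}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\genus}{\operatorname{genus}}

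\title[Equivariant min-max without necks]{Equivariant min-max in positive Ricci curvature: a short proof without necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act by isometries on a closed connected orientable manifold $M^{n+1}$ of positive Ricci curvature, with all orbits of codimension between $3$ and $7$. We give a short proof of T.~Wang's theorem that the equivariant min-max hypersurface associated with $[M]$ has multiplicity one, a $G$-invariant unit normal, $G$-index one and least area. Every sweepout we use is written down explicitly from a distance function, and no auxiliary min-max problem, neck or catenoid estimate is needed. As an application, we recover Wang's genus and width bounds in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

In a closed manifold of positive Ricci curvature every two-sided closed minimal hypersurface is unstable, and the natural source of examples is the min-max theory of Almgren, Pitts and Schoen--Simon \cite{Alm,Pit,SS}. The hypersurface obtained from one-parameter families is well understood. After work of Marques--Neves \cite{MN} in dimension three, Zhou \cite{Zh15,Zh17} showed that it is either two-sided, of multiplicity one and index one, or twice a one-sided hypersurface. Ketover--Marques--Neves \cite{KMN} excluded the second alternative with their catenoid estimate, and Ram\'irez-Luna \cite{Ram} extended this to high dimensions. Bellettini \cite{Bel} proved multiplicity one for the Allen--Cahn mountain pass.

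Equivariant min-max theories were developed by Ketover \cite{Ket} and Liu \cite{Liu}, and in the Almgren--Pitts setting by Wang \cite{W22,W23,W24a}. The last of these associates with the fundamental class a number $W^G(M)$, the \emph{$G$-width}, and an invariant minimal hypersurface with multiplicities which realizes it (Theorem \ref{Thm: min-max}). Our purpose is to give a short proof of the following result \cite[Theorems 1.1 and 5.1]{W24b}.

\begin{theorem}[Wang]\label{Thm: main}
Let $(M^{n+1},g_{_M})$ be closed, connected and orientable, with $\Ric_M>0$. Let a compact Lie group $G$ act on $M$ by isometries, with $3\leq\codim(G\cdot p)\leq 7$ at every point $p$. Then every equivariant min-max hypersurface corresponding to $[M]$ is a connected minimal $G$-hypersurface $\Sigma$ of multiplicity one, and
\begin{itemize}
\item[(i)] $\Sigma$ admits a $G$-invariant unit normal;
\item[(ii)] $\Index_G(\Sigma)=1$;
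\item[(iii)] $\Area(\Sigma)=W^G(M)$. For a closed embedded minimal $G$-hypersurface $\Sigma'$, this number is at most $\Area(\Sigma')$ if $\Sigma'$ admits a $G$-invariant unit normal, and is less than $2\Area(\Sigma')$ in any case.
\end{itemize}
\end{theorem}

\begin{remark}
The only min-max result we use is Theorem \ref{Thm: min-max}, which defines the hypersurface in question. No result of \cite{W24b} is used.
\end{remark}

The proof in \cite{W24b} has two long parts. The first is an equivariant min-max theory for manifolds with mean convex boundary, which serves to extend a local foliation to a sweepout. The second attaches necks to a doubled hypersurface and bounds their area, with a catenoid estimate for principal orbits of codimension three and a separate estimate in higher codimension. Two further routes to multiplicity one appeared in 2026. Caju--Gaspar--Marx-Kuo \cite{CGM} develop an equivariant Allen--Cahn theory and adapt Bellettini's argument to it. Wang \cite{W26} treats any number of parameters through an equivariant min-max theory for prescribed mean curvature. None of these tools is needed here.

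For completeness we also derive the three-dimensional application \cite[Theorem 5.2]{W24b}. It is stated there with $4K$ in place of $3K$.

\begin{theorem}\label{Thm: genus}
In Theorem \ref{Thm: main}, suppose that $\dim M=3$, that $\Ric_M\geq\kappa>0$, and that $G$ is finite and preserves orientation. Let $K$ be the number of points in a principal orbit. Then
\[
\genus(\Sigma)\leq 3K,\qquad W^G(M)\leq 8\pi K/\kappa .
\]
The quotient $\Sigma/G$ is an orientable surface of genus at most $3$ with finitely many cone points, whose orders $n_i$ satisfy $\sum_i(1-1/n_i)<4$. If $\Sigma$ consists of principal orbits, then $\genus(\Sigma)\leq 1+2K$.
\end{theorem}

The idea of the proof is as follows. Let $d$ be the signed or unsigned distance to a minimal $G$-hypersurface $\Sigma$. We sweep out $M$ by sets $\{d<u\}$, where $u$ is either a constant or a small invariant function on $\Sigma$. Constants are controlled by the Heintze--Karcher inequality \cite{HK}, as in Zhou \cite{Zh17}, and small functions by the second variation formula. The decisive inequality $W^G(M)<2\Area(\Sigma)$ comes from the unsigned distance and the piecewise linear path
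\[
0\ \longrightarrow\ \epsilon\psi\ \longrightarrow\ \epsilon\ \longrightarrow\ D,
\]
where $\psi$ is one fixed cut-off function vanishing near an orbit and $D>\operatorname{diam}M$. On the first segment the doubled hypersurface has a hole, which saves a definite amount of area. On the other two segments, positive Ricci curvature saves a definite amount.

The plan of cutting a hole of small capacity, pushing the two sheets apart and then filling the hole is due to Bellettini \cite[\S1.1]{Bel}. He fills the hole by raising its density continuously from $0$ to $2$. He notes that boundaries cannot do this, and suggests necks as the substitute. Our observation is that boundaries may fill the hole \emph{in a single instant}. The mass then jumps, but the family remains flat continuous and does not concentrate mass, which is all that the definition of $W^G(M)$ requires.

Section \ref{Sec: prelim} fixes notation. Section \ref{Sec: min-max} recalls the min-max theorem and shows that multiplicity one forces an invariant normal. The sweepouts are built in Section \ref{Sec: sweepouts}, and the two theorems are proved in Section \ref{Sec: proofs}.

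\section{Preliminaries}\label{Sec: prelim}

From now on $M$ and $G$ are as in Theorem \ref{Thm: main}, and $\Ric_M\geq\kappa>0$.

\subsection{Lie group actions}
The prefix ``$G$-'' means $G$-invariant. Every orbit is a closed submanifold of dimension at most $n-2$. We write $B^G_r(p)$ for the open tube of radius $r$ about $G\cdot p$, and $\an(p,s,t)=B^G_t(p)\setminus\overline{B^G_s(p)}$. The space of $G$-vector fields compactly supported in $U$ is $\mathfrak X^G(U)$, and the space of smooth $G$-functions on a $G$-hypersurface $\Sigma$ is $C^\infty_G(\Sigma)$.

Let $\mS^G(M)$ be the set of closed smooth embedded minimal $G$-hypersurfaces, and let $\mS^G_+(M)$ consist of those with a $G$-invariant unit normal. By Frankel's theorem \cite{Fra}, two closed minimal hypersurfaces of $M$ always meet. Hence every $\Sigma\in\mS^G(M)$ is connected.

\subsection{Geometric measure theory}
Let $\Z^G_n(M;\mZ_2)$ be the space of mod $2$ boundaries $\partial[[\Omega]]$ of $G$-invariant Caccioppoli sets $\Omega$, with flat norm $\F$ and mass $\M$. We write $|T|$ and $\|T\|$ for the varifold and the measure of $T$, and $\delta V$ for the first variation of a varifold $V$. The symbol $\partial\Omega$, without brackets, means the topological boundary. We use four standard facts.
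\begin{itemize}
\item[(F1)] An open set $\Omega$ with $\mH^n(\partial\Omega)<\infty$ is a Caccioppoli set, and $\|\partial[[\Omega]]\|\leq\mH^n\llcorner\partial\Omega$ \cite[Proposition 3.62]{AFP}.
\item[(F2)] A $G$-varifold $V$ is stationary in an open $G$-set $U$ if $\delta V$ vanishes on $\mathfrak X^G(U)$. This follows by averaging vector fields over $G$ \cite{Liu}.
\item[(F3)] A stationary $n$-varifold supported in a connected closed embedded hypersurface $\Sigma$ is a constant multiple of $|\Sigma|$ (the constancy theorem, \cite[\S41]{Sim}).
\item[(F4)] Suppose stationary integral $n$-varifolds in an open set converge there to $|\Sigma|$, where $\Sigma$ is a smooth embedded hypersurface. Then near each point of $\Sigma$ their supports are eventually single graphs converging to $\Sigma$ in $C^1$ (Allard's theorem, \cite{All}).
\end{itemize}

\subsection{$G$-sweepouts and the $G$-width}
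Let $\Phi:[0,1]\to\Z^G_n(M;\mZ_2)$ be an $\F$-continuous closed curve. For a fine partition $\{t_j\}$, each $\Phi(t_{j+1})-\Phi(t_j)$ bounds a unique mod $2$ chain of small mass, and the sum of these chains is $0$ or $[[M]]$.

\begin{definition}[{\cite{W22,W24b}}]\label{Def: width}
The curve $\Phi$ is a \emph{$G$-sweepout} if this sum is $[[M]]$. It has \emph{no concentration of mass on orbits} if $\sup_{t,p}\|\Phi(t)\|(B^G_r(p))\to0$ as $r\to0$. The \emph{$G$-width} $W^G(M)$ is the infimum of $\sup_t\M(\Phi(t))$ over all $G$-sweepouts with no concentration of mass on orbits.
\end{definition}

If $G$-invariant Caccioppoli sets $\Omega_t$ move continuously in $L^1$ from $\emptyset$ to $M$, then $t\mapsto\partial[[\Omega_t]]$ is a $G$-sweepout. Indeed, the small chains are $[[\Omega_{t_{j+1}}]]-[[\Omega_{t_j}]]$, and their sum telescopes.

\section{Equivariant min-max theory}\label{Sec: min-max}

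\subsection{The min-max theorem}

\begin{definition}\label{Def: am}
A \emph{$\delta$-deformation} of $T\in\Z^G_n(M;\mZ_2)$ in a $G$-set $U$ is a finite sequence $T=T^0,T^1,\dots,T^m$ in $\Z^G_n(M;\mZ_2)$ such that, for $1\leq j\leq m$,
\[
\spt(T^j-T)\subset U,\qquad \F(T^j-T^{j-1})\leq\delta,\qquad \M(T^j)\leq\M(T)+\delta .
\]
A varifold $V$ is \emph{almost minimizing} in an open $G$-set $U$ if there are $T_i\in\Z^G_n(M;\mZ_2)$ and positive numbers $\epsilon_i,\delta_i\to0$ such that $|T_i|\to V$ and every $\delta_i$-deformation of $T_i$ in $U$ ends with mass at least $\M(T_i)-\epsilon_i$.
\end{definition}

In \cite{W22} this property is called \emph{$(G,\mZ_2)$-almost minimizing of boundary type}. The next theorem is \cite[Theorem 8]{W22}, combined with the interpolation result \cite[Corollary 1]{W22}, in the generality provided by \cite{W23,W24a}. It needs no curvature assumption.

\begin{theorem}[Equivariant min-max theorem]\label{Thm: min-max}
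There is a nonzero varifold $V=\sum_j m_j|\Sigma_j|$, with finitely many disjoint $\Sigma_j\in\mS^G(M)$ and positive integers $m_j$, such that
\begin{itemize}
\item[(i)] $\|V\|(M)=W^G(M)$;
\item[(ii)] for each $q\in M$ there is $r(q)>0$ such that $V$ is almost minimizing in $\an(q,s,t)$ whenever $0<s<t<r(q)$.
\end{itemize}
\end{theorem}

We call any such $V$ an \emph{equivariant min-max hypersurface corresponding to $[M]$}.

\subsection{Multiplicity one forces an invariant normal}
This subsection proves a special case of the parity statements \cite[Proposition 6.1]{Zh15} and \cite[Theorem 3.8]{W24b}. As in those papers, the tool is Pitts' replacement construction \cite{Pit}. We argue directly from Definition \ref{Def: am}, and the following lemma takes the place of the consistency result for replacements in \cite{W24a}.

\begin{lemma}\label{Lem: rigidity}
Let $p\in\Sigma\in\mS^G(M)$, and let $r>0$ be small. If a stationary $n$-varifold $V^*$ in $M$ agrees with $|\Sigma|$ outside $B=\overline{B^G_r(p)}$, then $V^*=|\Sigma|$.
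\end{lemma}

\begin{proof}
Put $d=\dist(\cdot,\Sigma)$ and $\rho=\dist(\cdot,G\cdot p)$. Then $d\leq\rho$, and $d^2,\rho^2$ are smooth near $G\cdot p$. Let $P$ be a tangent hyperplane, with unit normal $e$, at a point off $\Sigma$ and near $G\cdot p$. Minimality gives $|\Delta d|\leq Cd$. Since $\nabla^2d(\nabla d,\cdot)=0$, we also have $|\nabla^2d(e,e)|\leq C(1-\langle e,\nabla d\rangle^2)=C|\nabla^Pd|^2$. Along the orbit, the Hessian of $\rho^2/2$ is the projection onto a normal space of dimension at least $3$. Hence, for small $\rho$,
\[
\Div_P(d\nabla d)=|\nabla^Pd|^2+d\big(\Delta d-\nabla^2d(e,e)\big)\geq\tfrac12|\nabla^Pd|^2-Cd^2,
\qquad \Div_P(\rho\nabla\rho)\geq1 .
\]
With $\lambda=C+2$, the smooth field $X=d\nabla d+\lambda d^2\rho\nabla\rho$ therefore satisfies
\[
\Div_PX\geq\tfrac12|\nabla^Pd|^2-2\lambda\rho d|\nabla^Pd|+2d^2\geq(2-2\lambda^2\rho^2)d^2\geq d^2
\]
on $B^G_{2r}(p)$ if $r$ is small. By continuity, $\Div_PX\geq d^2$ holds on $\Sigma\cap B^G_{2r}(p)$ too.

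Let $\chi\geq0$ be a cut-off function supported in $B^G_{2r}(p)$ and equal to $1$ near $B$. Outside $B$ the support of $V^*$ lies in $\Sigma$, where $X=0$. Thus
\[
0=\delta V^*(\chi X)=\int\chi\Div_PX\,dV^*\geq\int\chi d^2\,d\|V^*\| ,
\]
so $V^*$ is supported in $\Sigma$. By (F3) it is a multiple of $|\Sigma|$. The multiple is $1$ because $\Sigma\not\subset B$ for small $r$.
\end{proof}

\begin{proposition}\label{Prop: normal}
Let $\Sigma\in\mS^G(M)$. If $|\Sigma|$ is almost minimizing in an open $G$-set $U$ which meets $\Sigma$, then $\Sigma\in\mS^G_+(M)$.
\end{proposition}

\begin{proof}
Fix $p\in\Sigma\cap U$, a tube $B\subset U$ as in Lemma \ref{Lem: rigidity}, and $T_i,\epsilon_i,\delta_i$ as in Definition \ref{Def: am}. The endpoints of the $\delta_i$-deformations of $T_i$ in $B$ form an $\F$-compact set, because their masses are bounded and a flat limit of endpoints can be appended as one more step. Let $T_i^*=\partial[[\Omega_i]]$ be an endpoint of least mass, so that $\M(T_i^*)\leq\M(T_i)$. Along a subsequence, $\Omega_i\to\Omega$ in $L^1$ and $|T_i^*|\to V^*$. Here $\Omega$ and $V^*$ are $G$-invariant, and $V^*=|\Sigma|$ outside $B$.

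Push $T_i^*$ along the flow of a field $X\in\mathfrak X^G(U)$. As long as the mass decreases, a fine sampling of this flow prolongs the $\delta_i$-deformation. Together with (F2), this has two consequences.
\begin{itemize}
\item $|T_i^*|$ is stationary in the interior of $B$, by the choice of $T_i^*$.
\item $V^*$ is stationary in $U$. Otherwise $\delta V^*(X)<0$ for some such $X$. By continuity there are $c,\tau>0$ such that, for all large $i$, the flow lowers the mass of $T_i^*$ at rate at least $c$ during the time $[0,\tau]$. Then $c\tau\leq\epsilon_i$, which is false for large $i$.
\end{itemize}
So $V^*$ is stationary in $M$, and Lemma \ref{Lem: rigidity} gives $V^*=|\Sigma|$.

By (F4), near $p$ the support of $T_i^*$ is a single graph converging to $\Sigma$, and $\Omega_i$ fills exactly one side of it. Hence $\Omega$ fills exactly one side of $\Sigma$ near $p$. Moreover $\|\partial[[\Omega]]\|\leq\|V^*\|$ by lower semicontinuity, so up to a null set $\Omega$ is a union of components of $M\setminus\Sigma$. As $\Sigma$ is connected, there are at most two components. Therefore there are exactly two, and $\Omega$ is one of them. Its outer unit normal is $G$-invariant.
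\end{proof}

\section{$G$-sweepouts in positive Ricci curvature}\label{Sec: sweepouts}

Fix $\Sigma\in\mS^G(M)$, with second fundamental form $A$. For $u\in C^\infty_G(\Sigma)$ set
\[
Q(u)=\int_\Sigma|\nabla u|^2-\big(\Ric_M(\nu,\nu)+|A|^2\big)u^2\ \leq\ \int_\Sigma|\nabla u|^2-\kappa u^2 .
\]
This does not depend on the local choice of a unit normal $\nu$. If $\Sigma\in\mS^G_+(M)$, the invariant normal fields are the fields $u\nu$. In that case $\Index_G(\Sigma)$, the number of negative eigenvalues of the Jacobi operator on such fields, is the largest dimension of a subspace of $C^\infty_G(\Sigma)$ on which $Q$ is negative definite.

Every $\Sigma\in\mS^G_+(M)$ separates $M$. Otherwise some loop would cross $\Sigma$ exactly once, and the intersection number with $\Sigma$ would map $\pi_1(M)$ onto $\mZ$, contradicting Myers' theorem. The two sides of $\Sigma$ are $G$-invariant because $\nu$ is.

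\subsection{Regions below a graph}
We work in two settings at once.
\begin{itemize}
\item[(a)] $\Sigma\in\mS^G_+(M)$ with invariant normal $\nu$. Here $d$ is the signed distance to $\Sigma$, increasing in the direction of $\nu$, $N=\{\nu(y):y\in\Sigma\}$, and $\ell=1$.
\item[(b)] $\Sigma$ is arbitrary. Here $d=\dist(\cdot,\Sigma)$, $N$ is the unit normal bundle of $\Sigma$, and $\ell=2$.
\end{itemize}
In both settings $N$ is an $\ell$-sheeted cover of $\Sigma$, and we pull back the metric and functions from $\Sigma$ to $N$. For $u\in C^\infty_G(\Sigma)$ define $F_u:N\to M$ by $F_u(v)=\exp(u(v)v)$, and let $JF_u$ be its Jacobian.

Let $r_0$ be the radius of a tubular neighborhood of $\Sigma$. Call $u\in C^\infty_G(\Sigma)$ \emph{admissible} if it is constant or if $\max|u|<r_0$. For admissible $u$ put
\[
\Omega(u)=\{x\in M:d(x)<u(\bar x)\},\qquad \Gamma(u)=\{x\in M:d(x)=u(\bar x)\},
\]
where $\bar x$ is a point of $\Sigma$ nearest to $x$. Where $|d|<r_0$, the point $\bar x$ is unique and depends continuously on $x$. Elsewhere its choice does not matter. So $\Omega(u)$ is a well-defined open $G$-set. Every $x$ equals $\exp(d(x)v)$ for some $v\in N$ over $\bar x$, and hence
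\begin{equation}\label{Eq: boundary}
\partial\Omega(u)\subset\Gamma(u)\subset F_u(N).
\end{equation}

\begin{lemma}\label{Lem: path}
Let $u_t$, $t\in[0,1]$, be a $C^1$-continuous path of admissible functions with $\Omega(u_0)=\emptyset$ and $\Omega(u_1)=M$. Then $W^G(M)\leq\sup_t\mH^n(\partial\Omega(u_t))$.
\end{lemma}

\begin{proof}
By \eqref{Eq: boundary} and (F1), $\Phi(t)=\partial[[\Omega(u_t)]]$ lies in $\Z^G_n(M;\mZ_2)$ and has mass at most $\mH^n(\partial\Omega(u_t))$. As $s\to t$, the indicator function of $\Omega(u_s)$ converges to that of $\Omega(u_t)$ off the null set $\Gamma(u_t)$. Thus $\Phi$ is a $G$-sweepout.

Suppose that $\Phi$ concentrates mass. Then $\|\Phi(t_i)\|(B^G_{r_i}(p_i))\geq\eta>0$ for some $t_i\to t$, $p_i\to p$ and $r_i\to0$. The maps $F_i=F_{u_{t_i}}$ converge to $F=F_{u_t}$ in $C^1$. By \eqref{Eq: boundary}, (F1) and the area formula, for every $\sigma>0$,
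\[
\eta\leq\limsup_{i\to\infty}\int_{F_i^{-1}(B^G_{r_i}(p_i))}JF_i\leq\int_{F^{-1}(B^G_\sigma(p))}JF .
\]
As $\sigma\to0$ the right side tends to $\int_{F^{-1}(G\cdot p)}JF$. This vanishes by the area formula, since $\mH^n(G\cdot p)=0$, and we have a contradiction.
\end{proof}

\begin{lemma}\label{Lem: area}
For every constant $t$,
\begin{equation}\label{Eq: HK}
\mH^n(\Gamma(t))\leq \ell\,e^{-\kappa t^2/2}\Area(\Sigma).
\end{equation}
Moreover, as $t\to0$, uniformly for $u$ in a $C^1$-bounded subset of $C^\infty_G(\Sigma)$,
\begin{equation}\label{Eq: second variation}
\mH^n(\Gamma(tu))\leq\int_NJF_{tu}=\ell\Area(\Sigma)+\tfrac{\ell}{2}t^2Q(u)+O(|t|^3).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{Eq: HK} we may assume $t>0$, reversing $\nu$ if necessary in setting (a). Then $\Gamma(t)=F_t(N_t)$, where $N_t=\{v\in N:d(F_t(v))=t\}$. For $v\in N_t$, the geodesic $s\mapsto F_s(v)$ minimizes the distance to $\Sigma$ up to time $t$, so it has no focal point in $[0,t)$. On this interval $H(s)=\partial_s\log JF_s(v)$ is the mean curvature of the parallel hypersurface. We have $H(0)=0$, and the Riccati equation gives $H'\leq-\kappa$. Integrating twice yields $JF_t(v)\leq e^{-\kappa t^2/2}$, and the area formula gives \eqref{Eq: HK}.

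The inequality in \eqref{Eq: second variation} follows from \eqref{Eq: boundary}. The expansion is the second variation formula for the two-sided minimal immersion $F_0$. The remainder is uniform because $JF_{tu}(v)$ is a smooth function of $(v,tu,t\nabla u)$ near $t=0$.
\end{proof}

\subsection{The sweepouts associated with $\Sigma$}
Fix $D>\operatorname{diam}M$. The first proposition combines Zhou's distance sweepout \cite{Zh17} with the index argument of \cite{MN,Zh15}.

\begin{proposition}\label{Prop: once}
If $\Sigma\in\mS^G_+(M)$, then $W^G(M)\leq\Area(\Sigma)$. The inequality is strict if $\Index_G(\Sigma)\geq2$.
\end{proposition}

\begin{proof}
Use setting (a). The path of constants from $-D$ to $D$ gives the inequality, by Lemma \ref{Lem: path} and \eqref{Eq: HK}.

Suppose $\Index_G(\Sigma)\geq2$. A plane on which $Q$ is negative definite contains a nonzero function $w$ that is $Q$-orthogonal to the constant $1$. The functions $h_\theta=-\cos\theta+w\sin\theta$, $\theta\in[0,\pi]$, join $-1$ to $1$. Since $Q(1)<0$,
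\[
Q(h_\theta)=Q(1)\cos^2\theta+Q(w)\sin^2\theta\leq\max\{Q(1),Q(w)\}<0 .
\]
Fix a small $\epsilon>0$, and replace the part of the path between $-\epsilon$ and $\epsilon$ by $\epsilon h_\theta$. By \eqref{Eq: HK} and \eqref{Eq: second variation}, the supremum of the areas along the new path is less than $\Area(\Sigma)$.
\end{proof}

\begin{proposition}\label{Prop: twice}
Every $\Sigma\in\mS^G(M)$ satisfies $W^G(M)<2\Area(\Sigma)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the distance in $\Sigma$ to an orbit contained in $\Sigma$. This orbit has codimension at least $2$ in $\Sigma$, so $\mH^{n-1}(\{\rho=s\})\leq Cs$ for small $s$. Take a smooth $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$. For small $r>0$, the function $\psi=\beta(\log\rho/\log r)$ belongs to $C^\infty_G(\Sigma)$, vanishes on $Z=\{\rho<r^2\}$, and equals $1$ on $\{\rho\geq r\}$. As $r\to0$,
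\[
\int_\Sigma|\nabla\psi|^2\leq\frac{C}{(\log r)^2}\int_{r^2}^r\frac{ds}{s}\to0,\qquad\int_\Sigma\psi^2\to\Area(\Sigma).
\]
Fix $r$ so that $c:=\int_\Sigma(\kappa\psi^2-|\nabla\psi|^2)>0$.

For $s\in[0,1]$ let $\psi_s=\psi+s(1-\psi)$. Then $\psi\leq\psi_s\leq1$ and $|\nabla\psi_s|\leq|\nabla\psi|$, so $Q(\psi_s)\leq-c$. Use setting (b). By \eqref{Eq: second variation} there is $\epsilon\in(0,\min\{r_0,D\})$ such that
\begin{equation}\label{Eq: gain}
\int_NJF_{t\psi_s}\leq2\Area(\Sigma)-\tfrac c2t^2\qquad\text{for all }t\in[0,\epsilon],\ s\in[0,1].
\end{equation}
Consider the piecewise linear path $0\to\epsilon\psi\to\epsilon\to D$. It consists of admissible functions, and $\Omega(0)=\emptyset$, $\Omega(D)=M$. We bound $\mH^n(\partial\Omega(u))$ on each segment.
\begin{enumerate}
\item Let $u=t\psi$ with $0\leq t\leq\epsilon$. The set $\Omega(u)$ misses the open neighborhood $\{d<r_0,\ \bar x\in Z\}$ of $Z$, so $\partial\Omega(u)\subset F_u(N)\setminus Z$. The part of $N$ over $Z$ is mapped by $F_u$ onto $Z$ and contributes $2\Area(Z)$ to $\int_NJF_u$. By \eqref{Eq: gain}, the area is at most $2\Area(\Sigma)-2\Area(Z)$.
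\item Let $u=\epsilon\psi_s$ with $0\leq s\leq1$. By \eqref{Eq: gain}, the area is at most $2\Area(\Sigma)-c\epsilon^2/2$.
\item Let $u=t$ with $\epsilon\leq t\leq D$. By \eqref{Eq: HK}, the area is at most $2e^{-\kappa\epsilon^2/2}\Area(\Sigma)$.
\end{enumerate}
Each of the three bounds is a constant less than $2\Area(\Sigma)$, and Lemma \ref{Lem: path} completes the proof.
\end{proof}

\begin{remark}
As the second segment begins, the two sheets over $Z$ separate and the mass jumps up. Definition \ref{Def: width} permits this. The same class of sweepouts is needed in \cite[Proposition 4.7]{W24b}, where the mass jumps at the initial time.
\end{remark}

\section{Proof of the main theorems}\label{Sec: proofs}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $V$ be as in Theorem \ref{Thm: min-max}. By Frankel's theorem, $V=m|\Sigma|$ for a connected $\Sigma\in\mS^G(M)$. Proposition \ref{Prop: twice} gives
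\[
m\Area(\Sigma)=W^G(M)<2\Area(\Sigma),
\]
so $m=1$ and $\Area(\Sigma)=W^G(M)$.

Take $q\in\Sigma$. Since $\Sigma$ is connected and is not contained in $G\cdot q$, it meets all sufficiently small annuli $\an(q,s,t)$. The varifold $|\Sigma|$ is almost minimizing in these, so Proposition \ref{Prop: normal} gives (i).

We have $\Index_G(\Sigma)\geq1$ because $Q(1)<0$. Since $\Area(\Sigma)=W^G(M)$, Proposition \ref{Prop: once} excludes $\Index_G(\Sigma)\geq2$. This proves (ii). Finally, Propositions \ref{Prop: once} and \ref{Prop: twice}, applied to $\Sigma'$, give (iii).
\end{proof}

In particular, $W^G(M)$ is the least area of a member of $\mS^G(M)$, when those outside $\mS^G_+(M)$ are counted twice. This is the identity $W^G(M)=\mathcal A^G(M)$ of \cite[Theorem 5.1]{W24b}.

For Theorem \ref{Thm: genus} we use, as Wang does, the balancing argument of Hersch and Li--Yau \cite{Her,LY}. Regarding $\Sigma/G$ as a Riemann surface removes the need to cut off the cone points.

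\begin{proof}[Proof of Theorem \ref{Thm: genus}]
We may assume that $G$ acts effectively, so that $K=\#G$. Since $G$ preserves $\nu$ and the orientation of $M$, it acts on $\Sigma$ effectively and holomorphically. Hence $\Sigma/G$ is a closed Riemann surface, of genus $\gamma$ say, with finitely many cone points. With $b=\sum_i(1-1/n_i)$, the Riemann--Hurwitz formula reads $\chi(\Sigma)=K(2-2\gamma-b)$.

The surface $\Sigma/G$ has a nonconstant meromorphic function of degree at most $\lfloor(\gamma+3)/2\rfloor$ \cite[p.~261]{GH}. Lift it to a $G$-invariant holomorphic map $\phi:\Sigma\to\mathbb S^2\subset\R^3$. The first eigenfunction $u_1>0$ of the Jacobi operator is simple, hence $G$-invariant. After composing $\phi$ with a M\"obius transformation, we have $\int_\Sigma u_1\phi=0$ \cite{Her,LY}. As $\Index_G(\Sigma)=1$, the three coordinates of $\phi$ satisfy $Q(\phi_j)\geq0$. Summing over $j$, and using the Gauss equation and the Gauss--Bonnet theorem, we get
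\[
2\kappa\Area(\Sigma)-4\pi\chi(\Sigma)\leq\int_\Sigma\big(\Ric_M(\nu,\nu)+|A|^2\big)\leq\int_\Sigma|\nabla\phi|^2\leq8\pi K\Big\lfloor\frac{\gamma+3}{2}\Big\rfloor .
\]
Therefore
\[
0<\kappa W^G(M)\leq2\pi K\big(4-2\lfloor\gamma/2\rfloor-b\big).
\]
This gives $W^G(M)\leq8\pi K/\kappa$, $\gamma\leq3$ and $b<4$. It also gives
\[
\genus(\Sigma)=1+K(\gamma-1+b/2)<1+K(1+\lceil\gamma/2\rceil)\leq1+3K .
\]
If $\Sigma$ consists of principal orbits, then $b=0$ and $\genus(\Sigma)=1+K(\gamma-1)\leq1+2K$.
\end{proof}

\end{document}
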